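\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{\textbf{BET on Ranks: The Minimax Sample Size with Unknown Marginals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sample size needed for binary expansion testing (BET) of independence when the marginal distributions are unknown. Zhang (2019) showed that $2^{(d_1+d_2)/2}/\delta^2$ is the minimax sample size for detecting a copula that is $\delta$-far from uniform in total variation at depths $(d_1,d_2)$, provided that the marginals are known and the dependence is spiky. We remove both assumptions. For all $d_1\ge d_2\ge1$ and all $0<\delta\le1/2$, the minimax sample size is of order
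\[
2^{(d_1+d_2)/2}\,\delta^{-2}+2^{(4d_1+d_2)/5}\,\delta^{-6/5}.
\]
A distribution-free rank test attains this order, and the lower bound applies to all tests. Thus unknown marginals cost only a constant factor at equal depths, but can cost a power of the table size at unequal depths, even for spiky alternatives. We also find the logarithmic price of not knowing the depths, and the minimax sample size when the null asserts independence only up to the given depths.
\end{abstract}

\section{Introduction}\label{sec:intro}
No test of independence has uniform power against all alternatives at a given total variation (TV) distance. The binary expansion testing (BET) framework of \citet{Z19} restores uniformity by fixing a resolution. Let $(X,Y)$ have continuous marginal distribution functions $F_X$ and $F_Y$, and let $\mu$ be the law of the copula $(U,V)=(F_X(X),F_Y(Y))$. For depths $d_1\ge d_2\ge1$, put $k=2^{d_1}$ and $\ell=2^{d_2}$. Divide the unit square into $k$ equal columns and $\ell$ equal rows, and set
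\[
\TV_{d_1,d_2}=\frac12\sum_{\text{cells }Q}\Big|\mu(Q)-\frac1{k\ell}\Big|.
\]
From $n$ i.i.d.\ observations of $(X,Y)$ we wish to test
\begin{equation}\label{eq:test}
H_0:\ X\text{ and }Y\text{ are independent}\qquad\text{against}\qquad H_1:\ \TV_{d_1,d_2}\ge\delta .
\end{equation}
Two quantities govern the problem:
\[
R_1=\frac{\sqrt{k\ell}}{\delta^2},\qquad R_2=\frac{k^{4/5}\ell^{1/5}}{\delta^{6/5}}.
\]

The main theorem of \citet[Theorem 4.4]{Z19} states that, for fixed $\delta<1/2$ and large depths, the Max BET needs $O(R_1)$ observations and no test can do with $o(R_1)$. It assumes that $F_X$ and $F_Y$ are known, and that the alternative has one interaction of binary digits that stands out from the rest. In practice the marginals are unknown and the BET is applied to ranks, a case that the theorem does not cover. Other work bearing on \eqref{eq:test} falls into three groups.

(a) \emph{Known marginals.} Here \eqref{eq:test} is a case of uniformity testing, for which $O(R_1)$ observations suffice with no further condition \citep{P08,ADK15}. Removing only the second assumption above would therefore not be new. Later binary expansion and multi-scale procedures include those of \citet{ZZZZ21} and \citet{GM22}.

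(b) \emph{Unknown marginals, with observed cells or smooth densities.} For a discrete $k\times\ell$ table the minimax sample size is of order $R_1+k^{2/3}\ell^{1/3}\delta^{-4/3}$ \citep{DK16}. Optimal rates under smoothness conditions are given by \citet{BKS21} and \citet{ALMM22}. In \eqref{eq:test} the cell of an observation is not observed, and $\mu$ need not have a density.

(c) \emph{Unknown partitions.} The closest work is that of \citet{DKN15b}. They show that $\sqrt k/\delta^2+k^{4/5}/\delta^{6/5}$ is the optimal sample size for distinguishing two distributions on the line that differ by $\delta$ on some partition into $k$ intervals. This is the two-sample counterpart of the case $\ell=2$. The planar test of \citet{DKL23}, applied to the joint law and the product of its marginals, solves \eqref{eq:test} with $(k\ell)^{6/7}$ observations, up to logarithms and powers of $1/\delta$.

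To our knowledge, the minimax sample size of \eqref{eq:test} with unknown marginals has not been determined before. Our results are as follows.
\begin{enumerate}[(a)]
\item It is of order $R_1+R_2$, for all depths and all $\delta\le1/2$, with no condition on the copula. See Theorem~\ref{thm:main}.
\item At large depths it has the same order on the spiky class of \citet{Z19}. See Theorem~\ref{thm:spiky}.
\item A single test works for all depths at once, at the price of two logarithms of the depths. Neither can be reduced. See Theorem~\ref{thm:adapt}.
\item If the null is enlarged to $\TV_{d_1,d_2}=0$, the order becomes $k^2/\delta^2$. See Theorem~\ref{thm:wide}.
\end{enumerate}

Section~\ref{sec:motivation} describes a form of dependence that ranks hide. Section~\ref{sec:theory} relates the true table to tables built from ranks. Section~\ref{sec:procedure} gives the test and the main theorems, and Section~\ref{sec:summary} concludes. All proofs are in the supplementary materials at the end. Throughout, $\alpha,\beta>0$ with $\alpha+\beta<1$ are fixed bounds on the two error probabilities. Positive constants $c,C$ may change from line to line. They depend at most on $\alpha,\beta$ unless stated otherwise.

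\section{Motivation: Dependence Hidden from Ranks}\label{sec:motivation}
Let $\dot A_j(u)\in\{-1,1\}$ be twice the $j$th binary digit of $u$, minus one. For a binary vector $\ba$, let $\dot A_\ba=\prod_{j:a_j=1}\dot A_j$. Define $\dot B_\bb(v)$ in the same way. The products $\dot A_\ba\dot B_\bb$ with $\ba\in\{0,1\}^{d_1}$ and $\bb\in\{0,1\}^{d_2}$ form an orthonormal basis of the functions that are constant on cells. Those with $\ba\ne0$ and $\bb\ne0$ are the \emph{cross interactions}.

Estimating $F_X$ moves a typical grid line by about $n^{-1/2}$. For fixed $\delta$, large depths and $n\asymp R_1$, this is much more than the width of a column. The theory for known marginals therefore cannot be transferred by a perturbation argument. The next example shows that information can really be lost.

Split $[0,1)$ into $q$ periods of length $1/q$. For $0<\eta\le1$, let the \emph{block} $G_i$ be the central interval of length $\eta/q$ in the $i$th period. Let $\sigma$ equal $-1$ on the left half of each block, $+1$ on the right half, and $0$ elsewhere. Given signs $\varepsilon_i$ and nonzero indices $\bb_i\in\{0,1\}^{d_2}$, put $\psi_i=\varepsilon_i\dot B_{\bb_i}$. The \emph{dipole density} is
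\begin{equation}\label{eq:dipole}
1+\sigma(u)\sum_{i=1}^q\I(u\in G_i)\,\psi_i(v).
\end{equation}

\begin{proposition}\label{prop:dipole}
\ \begin{enumerate}[(a)]
\item The function \eqref{eq:dipole} is a density with uniform marginals.
\item If $q=k/2$, its cell averages over the $i$th period are $1+\eta\dot A_{d_1}(u)\psi_i(v)$. In particular, $\TV_{d_1,d_2}=\eta/2$.
\item Given that $G_i$ contains exactly one observation, its $V$ value is uniform. If $\varepsilon_i$ is an independent fair sign, then given that $G_i$ contains exactly two observations, their $V$ values, listed in the order of $U$, are independent and uniform.
\end{enumerate}
\end{proposition}

So a block affects the ranks only if it holds at least three observations. A cancellation of this kind underlies the lower bound of \citet{DKN15b}. Heuristically, there are about $k(n\delta/k)^3$ such blocks, they must be detected against noise of size $\sqrt{n\ell}$, and the two balance at $n\asymp R_2$. The new difficulty in proving this is that our blocks must sit on the fixed grid lines. Only the fluctuation of the ranks can hide their positions.

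\section{The Basic Theory of Binary Expansions of Ranks}\label{sec:theory}
\subsection{Reference Ranks and Symmetry Statistics}
Let $n\ge8$, $K=\lfloor\log_2(n/4)\rfloor$, $M=2^K$ and $m=M-1$. Take three disjoint parts of the sample, of sizes $m$, $m$ and $2M$. The $X$ values of the first part and the $Y$ values of the second form the \emph{reference sample}. The third part is the \emph{test sample}.

The reference rank of a test value $X$ is the number of reference $X$ values below it. It lies in $\{0,\ldots,2^K-1\}$ and so has $K$ binary digits. On the copula scale, let $x_1<\cdots<x_m$ be the reference values, with $x_0=0$ and $x_M=1$. The first $s$ digits locate $U$ in the partition
\[
\mathcal I_s=\big\{[x_{j2^{K-s}},\,x_{(j+1)2^{K-s}}):0\le j<2^s\big\}.
\]
The reference $Y$ values give partitions $\mathcal J_t$ in the same way. We measure the dependence in the resulting $2^s\times2^t$ table by
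\[
D_{s,t}^2=\sum_{I\in\mathcal I_s}\sum_{J\in\mathcal J_t}\{\mu(I\times J)-|I||J|\}^2 .
\]

Let $\tilde A_{\ba,i}$ and $\tilde B_{\bb,i}$ be the interactions formed from the digits of the reference ranks of the $i$th test observation. We center the symmetry statistics of \citet{Z19} by pairing observations:
\[
\xi_{(\ba\bb),i}=\tfrac12(\tilde A_{\ba,2i-1}-\tilde A_{\ba,2i})(\tilde B_{\bb,2i-1}-\tilde B_{\bb,2i}),\qquad
\tilde S_{(\ba\bb)}=\sum_{i=1}^M\xi_{(\ba\bb),i}.
\]
Summing over the cross interactions at depths $(s,t)$, define
\[
T_{s,t}=\frac{2^{-s-t}}{M(M-1)}\sum_{\ba,\bb}\Big(\tilde S_{(\ba\bb)}^2-\sum_{i=1}^M\xi_{(\ba\bb),i}^2\Big).
\]
This is a $U$-statistic of a standard type.

\begin{proposition}\label{prop:moments}
Let $p^0=(|I||J|)_{I\in\mathcal I_s,J\in\mathcal J_t}$ and $\varsigma=(4\|p^0\|_2+2D_{s,t})/M$. Given the reference sample, $T_{s,t}$ has mean $D_{s,t}^2$ and variance at most $4\varsigma D_{s,t}^2+4\varsigma^2$.
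\end{proposition}

\subsection{From the True Table to the Rank Tables}
The rank table at depths $(d_1,d_2)$ is misaligned with the true table, and it does not exist at all if $d_1>K$. Even so, dependence in the true table must appear in some rank table.

\begin{theorem}\label{thm:transfer}
For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. Suppose that $\TV_{d_1,d_2}\ge\delta$ and $M\ge C_\epsilon(R_1+R_2)$, and put $s_1=\min\{d_1,K\}$. Then, with probability at least $1-\epsilon$,
\begin{equation}\label{eq:transfer}
\delta\le4\sqrt{2^{s_1}\ell}\,\sum_{s=s_1}^K\sum_{t=d_2}^KD_{s,t}
+C_\epsilon\,k\sqrt{\frac{\ell}{M\delta}}\,\sum_{t=d_2}^KD_{K,t}.
\end{equation}
\end{theorem}

The first term corrects the misalignment one digit at a time. Each correction involves at most $k\ell$ cells, however fine the rank table is. Such a use of successive refinements to avoid logarithmic losses goes back, in one dimension, to \citet{DKN15a}. The second term accounts for dependence on a scale finer than the gaps between reference points. It reads this dependence from the few reference points that fall very near a true grid line. The two terms lead to $R_1$ and $R_2$ respectively.

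\section{The Multi-Depth BET Procedure and Its Properties}\label{sec:procedure}
\subsection{Multiple Testing over Depths}
Choose \emph{starting depths} $e_1,e_2\ge1$, and put $s_0=\min\{e_1,K\}$ and $t_0=\min\{e_2,K\}$. For $s_0\le s\le K$ and $t_0\le t\le K$, define
\begin{align*}
\lambda_{s,t}&=\log(3+\min\{s-s_0,K-s\})+\log(3+\min\{t-t_0,K-t\}),\\
\tau_{s,t}&=\lambda_{s,t}^{1/2}\,2^{-(s+t)/2}/M .
\end{align*}
The penalty $\lambda_{s,t}$ is small at both ends of each range, because \eqref{eq:transfer} relies on both. The \emph{multi-depth BET} has three steps.
\begin{enumerate}[Step 1:]
\item Compute the reference ranks and the statistics $T_{s,t}$.
\item Form $T=\max_{s,t}T_{s,t}/\tau_{s,t}$.
\item Reject if $T$ exceeds the $(1-\alpha)$-quantile $c_\alpha$ of its null distribution.
\end{enumerate}
Since $T$ depends only on ranks, its null distribution is free of the marginals. The test has level $\alpha$ for every $n$, and it does not use $\delta$.

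\subsection{Power and Optimality of the Multi-Depth BET}
Let $\mathcal H_1=\mathcal H_1(d_1,d_2,\delta)$ be the class of all laws with continuous marginals and $\TV_{d_1,d_2}\ge\delta$. A test, possibly randomized, has level $\alpha$ if it rejects with probability at most $\alpha$ for every independent pair with continuous marginals.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $\alpha$ and $\beta$, such that the following hold for all $d_1\ge d_2\ge1$ and all $0<\delta\le1/2$.
\begin{enumerate}
\item If $n\ge C(R_1+R_2)$, the multi-depth BET with starting depths $(d_1,d_2)$ has power at least $1-\beta$ against every member of $\mathcal H_1$.
\item If $n\le c(R_1+R_2)$, every level-$\alpha$ test has power less than $1-\beta$ against some member of $\mathcal H_1$. This remains true if $F_Y$ is known to be uniform.
\end{enumerate}
\end{theorem}

The value $1/2$ is the largest possible distance when $d_2=1$. Since $R_2/R_1=(k/\ell)^{3/10}\delta^{4/5}$, the rate for known marginals survives exactly when
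\[
d_1-d_2\le\tfrac83\log_2(1/\delta)+O(1).
\]
For $d_1=d_2=d$, the minimax sample size is of order $2^d/\delta^2$. For fixed $d_2$ and $\delta$, it grows like $2^{4d_1/5}$, compared with $2^{d_1/2}$ for known marginals.

Let $\theta$ be the vector of the means $\Eb[\dot A_\ba(U)\dot B_\bb(V)]$ of the cross interactions. The spiky class of \citet{Z19}, with the marginals left free, is the subclass $\mathcal H_1^R$ of $\mathcal H_1$ defined by
\begin{equation}\label{eq:spiky}
\|\theta\|_\infty\ge\rho\|\theta\|_2,\qquad\rho=\sqrt{d_1+d_2}\,(k\ell)^{-1/4}.
\end{equation}

\begin{theorem}\label{thm:spiky}
Fix $\delta_0<1/2$. There are $c>0$ and $d_0$, depending only on $\alpha,\beta,\delta_0$, such that part 2 of Theorem~\ref{thm:main} holds with $\mathcal H_1^R$ in place of $\mathcal H_1$ whenever $\delta\le\delta_0$ and $d_1+d_2\ge d_0$.
\end{theorem}

Hence the optimality theorem of \citet{Z19} cannot be extended as it stands to unknown marginals, whether for the Max BET or for any other test. The term $R_2$ has to be added.

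\subsection{Issues in Practice}
The depths that carry the dependence are usually unknown. Starting from $(1,1)$ removes the need to choose them. The price is a logarithm of the depth, that is, an iterated logarithm of the resolution, as in the adaptive testing theory of \citet{S96}.

\begin{theorem}\label{thm:adapt}
\ \begin{enumerate}
\item The multi-depth BET with starting depths $(1,1)$ has power at least $1-\beta$ on $\mathcal H_1(d_1,d_2,\delta)$ for all $d_1\ge d_2\ge1$ and $0<\delta\le1/2$ such that
\[
n\ge C\big[R_1\{\log(1+d_1+d_2)\}^{1/2}+R_2\{\log(2+d_2)\}^{1/5}\big].
\]
\item Let $f_1(d),f_2(d)\ge1$ be $O(\log d)$ as $d\to\infty$. Suppose that for each $n$ some level-$\alpha$ test has power at least $1-\beta$ on $\mathcal H_1(d_1,d_2,\delta)$ for all such $d_1,d_2,\delta$ with
\[
n\ge R_1f_1(d_1+d_2)^{1/2}+R_2f_2(d_2)^{1/5}.
\]
Then neither $f_1$ nor $f_2$ is $o(\log d)$.
\end{enumerate}
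\end{theorem}

The test in part 1 treats the two variables alike, so it also covers $d_2>d_1$ with the roles exchanged.

A second issue is the choice of null. With known marginals, the hypothesis $\TV_{d_1,d_2}=0$ is no harder to test than independence. With unknown marginals it is much harder, because finer dependence leaks into a misaligned table.

\begin{theorem}\label{thm:wide}
Let $d_1\ge d_2\ge1$ and $0<\delta\le1/8$. Require level $\alpha$ at every law with continuous marginals and $\TV_{d_1,d_2}=0$. Then the smallest sample size at which some test has power $1-\beta$ throughout $\mathcal H_1$ lies between $ck^2/\delta^2$ and $Ck^2/\delta^2$.
\end{theorem}

Below this sample size, a rejection by a powerful test is evidence of dependence, but it cannot in general certify that the dependence lies in the first $(d_1,d_2)$ digits.

\section{Summary and Discussions}\label{sec:summary}
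With unknown marginals and no condition on the copula, binary expansion testing needs a sample of order $R_1+R_2$, and a rank test attains this order. Our results concern orders of magnitude at fixed error probabilities. We have not optimized the constants, and the sample splitting is wasteful in that respect. We also make no claim about the power of the Max BET itself on ranks at equal depths. Sharp constants, the dependence on $\alpha$ and $\beta$, and random vectors are natural next questions.

\appendix
\section*{Supplementary Materials}
\section{Proofs of the Upper Bounds}

\subsection{Proof of Proposition~\ref{prop:moments}}\label{app:moments}
Condition on the reference sample. Let $\mathbf u_i$ and $\mathbf v_i$ be the indicator vectors of the intervals of $\mathcal I_s$ and $\mathcal J_t$ that contain the $i$th test observation. Put
\[
Z_i=\tfrac12(\mathbf u_{2i-1}-\mathbf u_{2i})\otimes(\mathbf v_{2i-1}-\mathbf v_{2i}),\qquad p=(\mu(I\times J))_{I,J},\qquad\Delta=p-p^0 .
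\]
The $Z_i$ are i.i.d.\ with mean $\Delta$, and $\|Z_i\|_2\le1$. The vector $(\xi_{(\ba\bb),i})_{\ba,\bb}$ is the Hadamard transform of $Z_i$, and its entries with $\ba=0$ or $\bb=0$ vanish. Hence
\[
T_{s,t}=\frac1{M(M-1)}\sum_{i\ne j}\langle Z_i,Z_j\rangle .
\]
This has mean $\|\Delta\|_2^2=D_{s,t}^2$ and variance
\[
\frac4M\Delta^\top\Sigma\Delta+\frac{2}{M(M-1)}\|\Sigma\|_F^2,
\]
where $\Sigma$ is the covariance matrix of $Z_1$. Now $2Z_1$ is a signed sum of four cell indicators, two with law $p$ and two with law $p^0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Sigma}
0\preceq\Sigma\preceq2\operatorname{diag}(p+p^0).
\end{equation}
So $\|\Sigma\|_{\rm op}\le\|\Sigma\|_F\le M\varsigma$, which gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:transfer}}
Let $\nu$ be $\mu$ minus Lebesgue measure. Both measures have uniform marginals, so
\begin{equation}\label{eq:marg}
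|\nu(g)|\le2\int_0^1\sup_v|g(u,v)|\,du,
\end{equation}
and likewise with $u$ and $v$ exchanged. Choose $\phi\in\{-1,1\}$, constant on the half-open cells of the true table, with $\nu(\phi)\ge2\delta$. Set $\phi(u,v)=\phi(0,v)$ for $u<0$.

Let $\pi_su$ be the left endpoint of the interval of $\mathcal I_s$ that contains $u$, and define $\pi'_tv$ from $\mathcal J_t$ in the same way. Put $w=\delta/(32k)$ and
\[
\chi(u,v)=\frac{\phi(u,v)-\phi(u-w,v)}{mw},\qquad
\hat\phi(u,v)=(\phi+\chi)(\pi_Ku,\pi'_Kv).
\]
Then $|\chi|\le2/(mw)$, and $\chi$ vanishes unless $u\in\Gamma=\bigcup_{i=1}^{k-1}[i/k,i/k+w)$. We show that $\nu(\hat\phi)$ is close to $\nu(\phi)$, and then bound $\nu(\hat\phi)$ by the right side of \eqref{eq:transfer}. We will use
\begin{equation}\label{eq:dominate}
R_1+R_2\ge\max\{\ell/\delta,\ \sqrt{k/\delta},\ \delta^{-2},\ k^{2/3}/\delta\}.
\end{equation}
In particular, we may assume $K\ge d_2$.

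\emph{Step 1: rounding $v$.} Let $\phi_1(u,v)=\phi(u,\pi'_Kv)$. It differs from $\phi$ only when $v$ lies between a grid point $j/\ell$ and the next reference point, or $1$ if there is none. Each such stretch has mean length at most $1/M$. By \eqref{eq:marg},
\begin{equation}\label{eq:step1}
\Eb|\nu(\phi_1)-\nu(\phi)|\le4\ell/M .
\end{equation}
In Steps 2 and 3 we condition on the reference $Y$ values. These are independent of the reference $X$ values.

\emph{Step 2: the mean.} Fix $v$ and suppress it. Let $f(u)=w^{-1}\int_{u-w}^u\phi_1(y)\,dy$. Then $|f-\phi_1|\le2\,\I_\Gamma$ and $|f'|\le(2/w)\I_\Gamma$, where $f'$ is the right derivative. Moreover
\[
\hat\phi(u)=\phi_1(\pi_Ku)+f'(\pi_Ku)/m .
\]
For $0<x<u$ we have $\Pb(\pi_Ku<x)=(1-u+x)^m$. So $\pi_Ku$ has density $m(1-u+x)^{m-1}$ on $(0,u)$ and an atom at $0\notin\Gamma$. It follows that
\begin{align*}
\Eb f(\pi_Ku)&=f(u)-\int_0^uf'(x)(1-u+x)^m\,dx,\\
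\Eb f'(\pi_Ku)/m&=\int_0^uf'(x)(1-u+x)^{m-1}\,dx .
\end{align*}
Adding these identities gives, uniformly in $v$,
\[
|\Eb\hat\phi(u)-\phi_1(u)|\le2\,\I_\Gamma(u)+2\,\Pb(\pi_Ku\in\Gamma)+\frac2w\int_0^u\I_\Gamma(x)(u-x)(1-u+x)^{m-1}dx .
\]
The integrals of the three terms over $u$ are at most $2kw$, $2kw$ and $2k/m^2$. By \eqref{eq:marg},
\begin{equation}\label{eq:step2}
|\Eb\nu(\hat\phi)-\nu(\phi_1)|\le\delta/4+4k/m^2 .
\end{equation}

\emph{Step 3: the variance.} Let $\zeta=1+2\,\I_\Gamma/(mw)$, so that $|\phi+\chi|\le\zeta(u)$. Delete the reference point $x_j$ while keeping $\chi$ fixed. This changes $\hat\phi$ only for $u\in[x_j,x_{j+1})$, and there by at most $\zeta(x_j)+\zeta(x_{j-1})$. Set $x_{m+2}=1$. The Efron--Stein inequality in its leave-one-out form, together with \eqref{eq:marg}, gives
\[
\Var\nu(\hat\phi)\le8\,\Eb\sum_{j=1}^m(x_{j+1}-x_j)^2\{\zeta(x_j)^2+\zeta(x_{j-1})^2\}
\le8\,\Eb\sum_{j=0}^m\zeta(x_j)^2(x_{j+2}-x_j)^2 .
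\]
Given the position of one unordered reference point, the distance from it to the second next point, truncated at the end of $[0,1]$, has second moment at most $6/m^2$. The same bound holds for $x_2-x_0$. Hence
\begin{equation}\label{eq:step3}
\Var\nu(\hat\phi)\le\frac{48}{m^2}\Big(1+m\int_0^1\zeta^2\Big)\le C\Big(\frac1m+\frac{k^2}{m^3\delta}\Big).
\end{equation}
By \eqref{eq:dominate}--\eqref{eq:step3} and the Markov and Chebyshev inequalities, $\nu(\hat\phi)\ge\delta$ with probability at least $1-\epsilon/2$, provided that $C_\epsilon$ is large. By Markov's inequality, with probability at least $1-\epsilon/2$ the set $\Gamma$ contains at most $2mkw/\epsilon$ of the points $x_j$. We work on the intersection of these two events.

\emph{Step 4: telescoping.} Define $P_sg(u,v)=g(\pi_su,v)$. Put $\partial_{s_1}=P_{s_1}$ and $\partial_s=P_s-P_{s-1}$ for $s>s_1$. Define $\partial'_t$ in the second variable in the same way, starting at $t=d_2$. Then
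\[
\hat\phi=\sum_{s=s_1}^K\sum_{t=d_2}^K\partial_s\partial'_t\phi+\sum_{t=d_2}^KP_K\partial'_t\chi .
\]
The function $\partial_s\partial'_t\phi$ is bounded by $4$ and constant on the cells of $\mathcal I_s\times\mathcal J_t$. We claim that it is supported on at most $2^{s_1}$ columns. This is trivial for $s=s_1$. If $s>s_1$, then $s_1=d_1$, and the column containing $u$ can contribute only if $(\pi_{s-1}u,\pi_su]$ contains a multiple of $1/k$. These intervals are disjoint for distinct columns, which proves the claim. In the same way the function is supported on at most $\ell$ rows. By the Cauchy--Schwarz inequality,
\[
|\nu(\partial_s\partial'_t\phi)|\le4\sqrt{2^{s_1}\ell}\,D_{s,t}.
\]
Similarly, $P_K\partial'_t\chi$ is bounded by $4/(mw)$. It is supported on at most $\ell$ rows of $\mathcal J_t$, and on the columns of $\mathcal I_K$ whose left endpoint lies in $\Gamma$. Hence
\[
|\nu(P_K\partial'_t\chi)|\le\frac4{mw}\sqrt{\frac{2mkw\ell}{\epsilon}}\,D_{K,t}=32\,k\sqrt{\frac{\ell}{\epsilon m\delta}}\,D_{K,t}.
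\]
Summing these bounds proves \eqref{eq:transfer}. \qed

\subsection{Proof of part 1 of Theorems~\ref{thm:main} and~\ref{thm:adapt}}
Let $e_1\le d_1$ and $e_2\le d_2$. Put $\lambda_1^*=\log(3+d_1-e_1+d_2-e_2)$ and $\lambda_2^*=\log(3+d_2-e_2)$. Both statements follow once we show that the power is at least $1-\beta$ when
\begin{equation}\label{eq:general}
n\ge C\{R_1(\lambda_1^*)^{1/2}+R_2(\lambda_2^*)^{1/5}\}.
\end{equation}
Recall that $M>n/8$.

\emph{Regular partitions.} For $\omega\ge1$, let $\mathcal E_\omega$ be the event that $\sum_{I\in\mathcal I_K}|I|^4$ and $\sum_{J\in\mathcal J_K}|J|^4$ are both at most $\omega^4M^{-3}$. A uniform spacing has fourth moment at most $24M^{-4}$, so $\Pb(\mathcal E_\omega^c)\le48/\omega^4$. On $\mathcal E_\omega$, convexity gives $\sum_{I\in\mathcal I_s}|I|^4\le\omega^42^{-3s}$ for every $s$, and hence $\sum_{I\in\mathcal I_s}|I|^2\le\omega^22^{-s}$. The same holds for $\mathcal J_t$. So, for all $(s,t)$,
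\begin{equation}\label{eq:p0}
\|p^0\|_2\le\omega^22^{-(s+t)/2},\qquad\|p^0\|_\infty\le\omega^22^{-3(s+t)/4}.
\end{equation}

\emph{The critical value.} We use Theorem 3.3 of \citet{GLZ00}, combined with the decoupling inequality of \citet{dM95}. For i.i.d.\ $Z_1,\ldots,Z_M$, a bounded symmetric kernel $g$ with $\Eb g(z,Z_1)=0$ for all $z$, and $u>0$, it states that with probability at least $1-Ce^{-u}$,
\begin{multline*}
\Big|\sum_{i\ne j}g(Z_i,Z_j)\Big|\le C\Big[M\|g\|_{L^2}u^{1/2}+M\|g\|_{L^2\to L^2}\,u\\
+\{M\sup_z\Eb g(z,Z_1)^2\}^{1/2}u^{3/2}+\|g\|_\infty u^2\Big],
\end{multline*}
where $C$ is absolute. Under $H_0$, and given the reference sample, apply this to $g(z,z')=\langle z,z'\rangle$ and the vectors of Section~\ref{app:moments}. We have $\|g\|_{L^2}=\|\Sigma\|_F$ and $\|g\|_\infty\le1$. Both $\|g\|_{L^2\to L^2}$ and $\sup_z\Eb g(z,Z_1)^2$ are at most $\|\Sigma\|_{\rm op}$. After the third term is absorbed by the inequality of arithmetic and geometric means, the bound becomes
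\[
C\{M\|\Sigma\|_Fu^{1/2}+M\|\Sigma\|_{\rm op}u+u^2\}.
\]
Take $u=y\lambda_{s,t}$ with $y\ge2$. The definition of $\lambda_{s,t}$ gives
\[
\lambda_{s,t}^{1/2}\le C2^{(s+t)/4},\qquad\lambda_{s,t}^{3/2}\le C2^{(2K-s-t)/2}=CM2^{-(s+t)/2}.
\]
By \eqref{eq:Sigma} with $p=p^0$ and by \eqref{eq:p0}, on $\mathcal E_\omega$ the bound is at most $C\omega^2y^2M^2\tau_{s,t}$. A union bound over $(s,t)$ yields
\[
\Pb_{H_0}(T>C\omega^2y^2)\le\frac{48}{\omega^4}+C\Big(2\sum_{j\ge3}j^{-y}\Big)^2 .
\]
This is at most $\alpha$ for large $\omega$ and $y$. So $c_\alpha$ is bounded above by a constant that depends only on $\alpha$.

\emph{The power.} Apply Theorem~\ref{thm:transfer} with $\epsilon=\beta/3$, and let $\Lambda$ be a constant to be chosen. Suppose that \eqref{eq:transfer} holds and that $D_{s,t}^2<\Lambda\tau_{s,t}$ for all $(s,t)$. For $s\ge s_1$ and $t\ge d_2$ we have
\[
\lambda_{s,t}\le C\lambda_1^*(1+s-s_1)(1+t-d_2),\qquad\lambda_{K,t}\le C\lambda_2^*(1+t-d_2).
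\]
The sums in \eqref{eq:transfer} are therefore dominated by geometrically convergent series, and
\begin{align*}
\delta&\le C\sqrt\Lambda\,\big\{(k\ell\lambda_1^*)^{1/4}M^{-1/2}+k(\ell\lambda_2^*)^{1/4}\delta^{-1/2}M^{-5/4}\big\}\\
&=C\sqrt\Lambda\,\delta\,\big[\{R_1(\lambda_1^*)^{1/2}/M\}^{1/2}+\{R_2(\lambda_2^*)^{1/5}/M\}^{5/4}\big].
\end{align*}
This is impossible if the constant in \eqref{eq:general} is large in terms of $\Lambda$.

Now choose $\omega$ with $48/\omega^4\le\beta/3$. With probability at least $1-2\beta/3$, the event $\mathcal E_\omega$ holds and some $(s,t)$ has $D_{s,t}^2\ge\Lambda\tau_{s,t}$. Condition on such a reference sample. By \eqref{eq:p0} and $\tau_{s,t}\ge M^{-2}$, the quantity $\varsigma$ in Proposition~\ref{prop:moments} satisfies
\[
\varsigma\le(4\omega^2\Lambda^{-1}+2\Lambda^{-1/2})D_{s,t}^2 .
\]
For $\Lambda$ large in terms of $\alpha$ and $\beta$, Chebyshev's inequality gives $T_{s,t}\ge D_{s,t}^2/2>c_\alpha\tau_{s,t}$ with conditional probability at least $1-\beta/3$. \qed

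\section{Proofs of the Lower Bounds}
Let $W=(W_1,\ldots,W_n)$ be the $V$ values listed in increasing order of $U$. Under independence $W$ is uniform on $[0,1]^n$. We write $\Eb_0$ and $\Var_0$ for moments under this law.

\subsection{Proof of Proposition~\ref{prop:dipole}}
Part (a) holds because $|\sigma\psi_i|\le1$, $\int\psi_i=0$ and $\int_{G_i}\sigma=0$. For (b), each period consists of two columns, over which $\sigma$ has averages $-\eta$ and $\eta$. For (c), the $U$ values in $G_i$ are independent and uniform on $G_i$, so each $\sigma(U_j)$ has mean zero. This settles the case of one point. For two points the density is
\[
\Eb\big[\{1+\sigma(U_{(1)})\psi_i(w_1)\}\{1+\sigma(U_{(2)})\psi_i(w_2)\}\big].
\]
The linear terms vanish because $\Eb\varepsilon_i=0$. The quadratic term vanishes because $\sigma(U_{(1)})\sigma(U_{(2)})=\sigma(U_1)\sigma(U_2)$ has mean zero. \qed

\subsection{Reduction to ranks}
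The following lemma adapts the Ramsey argument of \citet{DKN15b} so that the marginals stay continuous and the copula is preserved exactly.

\begin{lemma}\label{lem:ramsey}
Fix a test $\varphi$ based on $n$ observations, an integer $Q\ge1$ and $\epsilon>0$. There are a continuous distribution function $F$ and a test $\varphi'(W)$ such that
\[
\big|\Eb\varphi\big((F^{-1}(U_i),V_i)_{i\le n}\big)-\Eb\varphi'(W)\big|\le\epsilon
\]
for every copula density that is constant on the cells of the uniform $Q\times Q$ grid.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is symmetric in the observations. Take positive integers $z_1<\cdots<z_n$ and $\mathbf j\in\{1,\ldots,Q\}^n$. Let $\Phi_z(\mathbf j)$ be the mean of $\varphi$ when the observations are independent and the $i$th is uniform on $[z_i,z_i+1)\times[(j_i-1)/Q,j_i/Q)$. Color the set $z$ by the vector $\Phi_z$, rounded down to multiples of $\epsilon/2$. There are finitely many colors. By Ramsey's theorem, some infinite set of integers has all its $n$-subsets of one color $\Phi$.

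Choose $Q'$ elements of this set, where $Q'$ is a multiple of $Q$ and $n^2/Q'\le\epsilon/2$. Let $F$ be uniform on the union of the corresponding unit intervals. With probability at least $1-\epsilon/2$, the values $F^{-1}(U_i)$ lie in distinct unit intervals. Given these intervals and the rows of the $V_i$, the observations are independent and uniform on their rectangles. So we may take $\varphi'(W)$ to be $\Phi$ evaluated at the rows of $W$.
\end{proof}

The pair $(F^{-1}(U),V)$ has copula $(U,V)$, and the lemma applies to the uniform density too. Consequently, for any prior on finitely many copula densities that are constant on a common grid, the average power of a level-$\alpha$ test is, for a suitable $F$, at most
\begin{equation}\label{eq:reduction}
\alpha+2\epsilon+\TV(\text{law of }W\text{ under the prior},\ \text{uniform law}).
\end{equation}

\subsection{The law of $W$ under a dipole density}
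We consider \eqref{eq:dipole} with $q$ even, in two cases.
\begin{enumerate}[(i)]
\item The $\varepsilon_i$ are fair signs and the $\bb_i$ are uniform on a set $\mathcal B$ of $\kappa$ nonzero indices, all independent. Put $h=3$.
\item $\psi_i=\dot B_1$ for all $i$. Put $\kappa=1$ and $h=2$.
\end{enumerate}
Let $L$ be the resulting density of $W$. Let $r=n/q$ and $x=r\eta$ be the mean numbers of observations in a period and in a block, and put
\[
\Psi_1=x^hr+x^{h-1},\qquad\Psi_2=\frac{qx^{2h}}{\kappa r}.
\]

\begin{lemma}\label{lem:second}
There are absolute constants $c_0,C_0>0$ such that, if $\Psi_1\le c_0$ and $0<\epsilon<1$, there is a function $0\le\tilde L\le L$ with
\[
\Eb_0\tilde L\ge1-\epsilon,\qquad\Var_0\tilde L\le C_0\big[\exp\{C_0(\Psi_1+\Psi_2/\epsilon)\}-1\big].
\]
In case (i), two such functions built from disjoint sets of interactions $\dot B_\bb$ are uncorrelated under the uniform law, even if their values of $q$ differ.
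\end{lemma}

By the triangle inequality, any $0\le\tilde L\le L$ with $\Eb_0\tilde L\ge1-\epsilon$ satisfies
\begin{equation}\label{eq:tv}
\tfrac12\Eb_0|L-1|\le\epsilon+\tfrac12(\Var_0\tilde L)^{1/2}.
\end{equation}
So the law of $W$ is arbitrarily close to uniform when $\Psi_1$ and $\Psi_2$ are small enough.

\begin{proof}
\emph{Step 1: only crowded blocks matter.} Let $\mathcal C$ record the numbers of observations in all blocks and in all gaps between them. It determines the number $m_i$ of observations in $G_i$ and the set $S_i=\{N_i+1,\ldots,N_i+m_i\}$ of their $U$-ranks. Here $N_i$ is the number of observations to the left of $G_i$. Let $H$ be the union of the $S_i$ with $m_i\ge h$, and write $i(j)=i$ for $j\in S_i$.

Given $\mathcal C$, the parts of $W$ that belong to different blocks and gaps are independent. By Proposition~\ref{prop:dipole}(c), the coordinates outside $H$ are i.i.d.\ uniform. The conditional density of $W$ is thus
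\[
L_{\mathcal C}(w)=\Eb\Big[\prod_{j\in H}\{1+\sigma(U_{(j)})\psi_{i(j)}(w_j)\}\,\Big|\,\mathcal C\Big].
\]
Since $m_i\I(m_i\ge h)\le m_i(m_i-1)\cdots(m_i-h+1)$, we have $\Eb|H|\le qx^h$. Put $n_H=qx^h/\epsilon$ and $\tilde L=\Eb[L_{\mathcal C}\,\I(|H|\le n_H)]$. Then $0\le\tilde L\le L$ and $\Eb_0\tilde L\ge1-\epsilon$.

\emph{Step 2: overlaps.} Let primes denote an independent copy. Since $\int\psi_i=0$,
\begin{equation}\label{eq:inner}
\Eb_0[L_{\mathcal C}L_{\mathcal C'}]=\Eb\Big[\prod_{j\in H\cap H'}\{1+\sigma(U_{(j)})\sigma(U'_{(j)})\langle\psi_{i(j)},\psi'_{i'(j)}\rangle\}\,\Big|\,\mathcal C,\mathcal C'\Big].
\end{equation}
The same identity holds for two different models, each with its own $\sigma$. If their sets of interactions are disjoint, the right side equals $1$. This proves the last assertion of the lemma.

Each factor in \eqref{eq:inner} lies in $[0,2]$, and it equals $1$ unless $\bb_{i(j)}=\bb'_{i'(j)}$. Given the primed variables, block $i$ has such a match with probability at most $m_i/\kappa$, independently over $i$. Let $O_i=\I(m_i\ge h,\ S_i\cap H'\ne\emptyset)$. Since $m_i2^{m_i}\le4^{m_i}$, the right side of \eqref{eq:inner} is at most
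\[
\prod_{i=1}^q(1+\kappa^{-1}4^{m_i}O_i)\le\frac12\prod_{i\le q/2}(1+\Xi_i)+\frac12\prod_{i>q/2}(1+\Xi_i),\qquad\Xi_i=\kappa^{-1}48^{m_i}O_i .
\]
Here we used $yy'\le(y^2+y'^2)/2$. The reflection $u\mapsto1-u$, $j\mapsto n+1-j$ exchanges the two halves. Therefore
\begin{equation}\label{eq:var}
\Var_0\tilde L\le\sup_{|H'|\le n_H}\Eb\Big[\prod_{i\le q/2}(1+\Xi_i)-1\Big],
\end{equation}
where $H'$ is now a fixed set of integers.

The integrand in \eqref{eq:var} is nonnegative and depends only on the $U$ values in $[0,1/2]$. With respect to a Poisson process of rate $n$ on $[0,1/2]$, their law has density
\[
\frac{\Pb\{\mathrm{Poi}(n/2)=n-j\}}{\Pb\{\mathrm{Poi}(n)=n\}}
\]
at configurations of $j$ points. By Stirling's formula this is bounded by an absolute constant. At the cost of that factor, we may evaluate \eqref{eq:var} for the Poisson process.

\emph{Step 3: ranks spread out the blocks.} For an integer $t\ge0$, the function $y\mapsto e^{-y}y^t/t!$ is unimodal on $[0,\infty)$. It has integral $1$ and maximum at most $(t+1)^{-1/2}$. Its sum over an arithmetic progression of step $r$ is therefore at most $1/r+(t+1)^{-1/2}$. So for any $y_0\ge0$ and any finite set $E$ of integers,
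\begin{equation}\label{eq:renewal}
\sum_{j\ge0}\Pb\{\mathrm{Poi}(y_0+jr)\in E\}\le\frac{|E|}r+2\sqrt{|E|}\le\frac{2|E|}r+r .
\end{equation}

For an integer $J\ge1$, split $H'$ in increasing order into groups $H'_1,\ldots,H'_J$, each of size at most $n_H/J+1$. Let $\Xi_{i,z}=\Xi_i$ if the least element of $S_i\cap H'$ lies in $H'_z$, and $\Xi_{i,z}=0$ otherwise. Let $\mathcal F_i$ be generated by the process up to the right end of $G_i$, with $\mathcal F_0$ trivial. Then $\Xi_{i,z}$ is $\mathcal F_i$-measurable.

For $j>i$, the count $m_j$ is $\mathrm{Poi}(x)$ and is independent of $(N_j,\mathcal F_i)$. Given $\mathcal F_i$, each $N_j$ is the number of points seen so far plus a Poisson variable, and the means of these Poisson variables increase with $j$ in steps of $r$. We take $c_0\le1$, so that $x\le1$. By \eqref{eq:renewal} and $x\le r$,
\begin{align}
\Eb\Big[\sum_{j>i}\Xi_{j,z}\,\Big|\,\mathcal F_i\Big]
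&\le\frac1\kappa\sum_{a\ge h}\frac{(48x)^a}{a!}\sum_{l=1}^a\sum_{j>i}\Pb(N_j+l\in H'_z\mid\mathcal F_i)\notag\\
&\le\frac{C_1x^h}\kappa\Big(\frac{n_H}{Jr}+\frac1r+r\Big)
\le C_1\Big(\frac{\Psi_2}{\epsilon J}+\Psi_1\Big)=:\vartheta,\label{eq:khas}
\end{align}
where $C_1$ is an absolute constant.

\emph{Step 4: summing the expansion.} We argue as in the lemma of \citet{K59}. Expand $\prod_i(1+\sum_z\Xi_{i,z})$. A term $\Xi_{i_1,z_1}\cdots\Xi_{i_l,z_l}$ with $i_1<\cdots<i_l$ vanishes unless $z_1\le\cdots\le z_l$. Fix such labels, sum over $i_1<\cdots<i_l$, and apply \eqref{eq:khas} repeatedly from the right. The expected sum is at most $\vartheta^l$. Summing over all nondecreasing sequences of labels gives, for $\vartheta<1$,
\[
\Eb\prod_{i\le q/2}(1+\Xi_i)\le(1-\vartheta)^{-J}.
\]
Take $J=1+\lfloor4C_1\Psi_2/\epsilon\rfloor$ and $c_0\le1/(4C_1)$. Then $\vartheta\le1/2$, and
\[
(1-\vartheta)^{-J}\le e^{2J\vartheta}\le\exp(2C_1\Psi_1+4C_1\Psi_2/\epsilon).
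\]
Together with \eqref{eq:var}, this proves the lemma.
\end{proof}

\subsection{Proof of part 2 of Theorem~\ref{thm:main}}\label{app:lower}
Let $q=k/2$. Draw the $\psi_i$ as in case (i), using all $\kappa=\ell-1$ nonzero indices.

\emph{Case 1: $R_1\ge R_2$.} It suffices to treat $n\le cR_1$. We use a prior in the style of \citet{P08}, with uniform marginals. Take the density $1+g$, where $g=\eta\dot A_{d_1}(u)\psi_i(v)$ on the $i$th period and $\eta=2\delta$. It belongs to $\mathcal H_1$. For two independent draws, $\langle g,g'\rangle=(2\eta^2/k)\sum_i\langle\psi_i,\psi'_i\rangle$. The summands are independent, and each takes the values $\pm1$ with probability $1/(2\kappa)$ each and is $0$ otherwise. If $2n\eta^2\le k$, the second moment of the likelihood ratio of the mixture is
\begin{equation}\label{eq:paninski}
\Eb(1+\langle g,g'\rangle)^n\le\Eb e^{n\langle g,g'\rangle}
\le\exp\Big\{\frac q\kappa\Big(\cosh\frac{2n\eta^2}k-1\Big)\Big\}
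\le\exp\Big(\frac{4n^2\eta^4}{k\ell}\Big).
\end{equation}
For small $c$ the condition $2n\eta^2\le k$ holds, and the bound is at most $e^{64c^2}$. So for small $c$ the mixture is at TV distance less than $1-\alpha-\beta$ from the null.

\emph{Case 2: $R_2>R_1$.} It suffices to treat $n\le cR_2$ with $c\le1$. Here $k>\ell\delta^{-8/3}$. So $q$ is even, and
\begin{equation}\label{eq:nk}
n/k\le c(\ell/k)^{1/5}\delta^{-6/5}\le c\,\delta^{-2/3}.
\end{equation}
Use the dipole density with a rational $\eta$ such that $2\delta\le\eta\le\min\{1,8\delta\}$. It belongs to $\mathcal H_1$ by Proposition~\ref{prop:dipole}, and all its realizations are constant on a common grid. By \eqref{eq:nk},
\begin{equation}\label{eq:small}
\Psi_1\le C\{(n/k)^4\delta^3+(n\delta/k)^2\}\le Cc^2,\qquad
\Psi_2=\frac{n^5\eta^6}{q^4\kappa}\le Cc^5 .
\end{equation}
Choose $\epsilon$ small and then $c$ small. By Lemma~\ref{lem:second} and \eqref{eq:tv}, the bound \eqref{eq:reduction} is less than $1-\beta$.

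In both cases $Y$ is uniform under the null and under the alternatives. \qed

\subsection{Proof of Theorem~\ref{thm:spiky}}
Fix a power of two $\gamma\le\min\{1/2,1-2\delta_0\}$. Constants in this proof may depend on $\gamma$. Choose rational numbers $\eta,\eta'$ with
\[
2\delta/(1-\gamma)\le\eta\le\min\{1,8\delta\},\qquad\rho\eta/\gamma\le\eta'\le2\rho\eta/\gamma .
\]
For large $d_1+d_2$ we have $\eta'\le\eta$ and $k\ge4/\gamma$. On $u<1-\gamma$ we use the construction of Section~\ref{app:lower} with this $\eta$, which already gives $\TV_{d_1,d_2}\ge\delta$. On $u\ge1-\gamma$ we add a perturbation, specified below, whose cell averages are $\eta'\dot A_\ba\dot B_\bb$ for one cross interaction with $a_{d_1}=1$.

Let $\bar g$ be the cell average of the whole perturbation. Parseval's identity gives $\|\theta\|_2=\|\bar g\|_{L^2}\le\eta$. Also
\[
\I(u\ge1-\gamma)=\prod_{j\le\log_2(1/\gamma)}\frac{1+\dot A_j(u)}2 .
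\]
So $\I(u\ge1-\gamma)\dot A_\ba\dot B_\bb$ is an average of cross interactions, and its inner product with $\bar g$ is $\gamma\eta'$. Thus $\|\theta\|_\infty\ge\gamma\eta'\ge\rho\|\theta\|_2$, which is \eqref{eq:spiky}. It remains to choose the added part so that it cannot be detected.

\emph{Case 1.} Add $\eta'\dot A_\ba\dot B_\bb$ itself on $u\ge1-\gamma$. Draw $(\ba,\bb)$ independently of the $\psi_i$, uniformly among the indices for which $\bb\ne0$, $a_{d_1}=1$ and the first $\log_2(1/\gamma)$ entries of $\ba$ vanish. These give at least $\gamma k\ell/4$ orthogonal functions on $u\ge1-\gamma$. The bound \eqref{eq:paninski} is multiplied by at most
\[
1+\frac4{\gamma k\ell}\exp(n\gamma\eta'^2)\le1+\frac4{\gamma\,2^{d_1+d_2}}\exp\{Cc(d_1+d_2)\}.
\]
For small $c$, this tends to $1$ as $d_1+d_2\to\infty$.

\emph{Case 2.} On $u\ge1-\gamma$ use dipoles of period $2/k$ and parameter $\eta'$, with $\psi_i=\dot B_1$. Condition on the number of observations with $U<1-\gamma$. Then $W$ consists of two independent strings, each of length at most $n$. After rescaling, they fall under case (i) with $q=(1-\gamma)k/2$ and case (ii) with $q=\gamma k/2$. Both $\Psi_1$ and $\Psi_2$ increase with the sample size, so it is enough to bound them at sample size $n$. The first string satisfies \eqref{eq:small}. For the second, \eqref{eq:nk} and $n\le R_2$ give
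\begin{align*}
\Psi_1&\le C\{\rho^2\delta^2(n/k)^3+\rho\delta n/k\}\le C\rho,\\
\Psi_2&\le C\rho^4\delta^4R_2^3/k^2\le C(d_1+d_2)^2k^{-3/5}.
\end{align*}
Both bounds tend to $0$ as $d_1+d_2\to\infty$. The TV distance of $W$ from uniform is at most the sum of the bounds \eqref{eq:tv} for the two strings, and \eqref{eq:reduction} completes the proof. \qed

\subsection{Proof of part 2 of Theorem~\ref{thm:adapt}}
In each case we mix $D$ priors with uncorrelated likelihood ratios and let $D\to\infty$.

\emph{Suppose that $f_1=o(\log d)$.} Take $d_2=1$ and $D\le d_1<2D$. For each $d_1$, define $\delta$ by $n=R_1\{(\log D)/128\}^{1/2}$. For fixed $D$ we have $\delta\to0$ and $R_2=O(n^{3/5})$ as $n\to\infty$. So for large $D$, and then large $n$, the assumed test has power at least $1-\beta$ on all $D$ classes.

For each class, use the prior of Case 1 in Section~\ref{app:lower}. The condition $2n\eta^2\le k$ holds for large $D$, and \eqref{eq:paninski} bounds each second moment by $D^{1/2}$. Perturbations with different $d_1$ are orthogonal, so the likelihood ratios are uncorrelated under the null. Their average has variance at most $D^{-1/2}$. This tends to $0$, which contradicts $\alpha+\beta<1$.

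\emph{Suppose that $f_2=o(\log d)$.} Let $\epsilon=(1-\alpha-\beta)/4$ and $c=\epsilon/(64C_0)$. Take $\delta=1/2$ and $n=2^{10D}$. For each $D\le d_2<2D$, let $d_1$ be the least integer with $n^5\le ck^4\ell\log D$. Uniformly in $d_2$, as $D\to\infty$,
\[
n/k\to0,\qquad d_1=O(D),\qquad R_1=O(n^{7/10}),\qquad R_2^5=O(n^5/\log D).
\]
So for large $D$ the assumed test has power at least $1-\beta$ on all $D$ classes.

For each class, use case (i) with $q=k/2$, $\eta=1$ and $\mathcal B=\{\bb:b_{d_2}=1\}$. Then $\kappa=\ell/2$, $\Psi_1\to0$ and $\Psi_2=32n^5/(k^4\ell)\le32c\log D$. The sets of interactions are disjoint for different $d_2$. By Lemma~\ref{lem:second}, the $D$ functions $\tilde L$ are uncorrelated, and each has variance $O(D^{1/2})$. Their average has variance $O(D^{-1/2})$. By \eqref{eq:tv} and \eqref{eq:reduction}, the average power is at most $\alpha+3\epsilon+o(1)<1-\beta$, a contradiction. \qed

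\section{Proof of Theorem~\ref{thm:wide}}
\emph{Upper bound.} Estimate $\TV_{d_1,d_2}$ from the table of the empirical copula, and reject if the estimate exceeds $\delta/2$. By the Dvoretzky--Kiefer--Wolfowitz inequality, both empirical distribution functions are uniformly within $y/\sqrt n$ of the truth with probability at least $1-4e^{-2y^2}$. On this event, an observation is put in a wrong cell only if $(U,V)$ lies within $y/\sqrt n$ of a grid line. The expected fraction of such observations is at most $Cky/\sqrt n$. The empirical table with the correct cells has expected TV error at most $\sqrt{k\ell/n}\le k/\sqrt n$. By Markov's inequality, uniformly over all laws with continuous marginals, the estimate has error at most $Ck/\sqrt n$ with probability at least $1-\min\{\alpha,\beta\}$. So $n\ge Ck^2/\delta^2$ suffices.

\emph{Lower bound.} For $k=2$ this follows from Theorem~\ref{thm:main}. Let $k\ge4$, $w=4\delta/k\le1/(2k)$ and $g=\dot A_{d_1}\dot A_{d_1+1}$. Let $P_0$ have density $1+g(x)\dot B_1(y)$ on the unit square. Since $g$ integrates to zero over each column, $P_0$ has uniform marginals and $\TV_{d_1,d_2}=0$.

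Obtain $P_1$ by multiplying this density by $1-4w$ for $x<1/4$ and by $1+4w$ for $x\ge3/4$. Under $P_1$ the variable $Y$ is still uniform, and $F_X(x)=x-w$ on $[1/4,3/4]$. So for $k/4\le i\le3k/4-2$, the interval $[i/k+w,(i+1)/k+w)$ is a column of the true table of $P_1$. Since $\int_0^{i/k+w}g=(-1)^iw$, the integral of $g$ over this column is $\pm2w$, and the column contributes $w$ to $\TV_{d_1,d_2}$. Hence $\TV_{d_1,d_2}\ge(k/2-1)w\ge\delta$ under $P_1$.

The $\chi^2$ divergence of $P_1$ from $P_0$ is $8w^2=128\delta^2/k^2$. That of the $n$-fold products is at most $\exp(128n\delta^2/k^2)-1$. For $n\le ck^2/\delta^2$ with $c$ small, their TV distance is less than $1-\alpha-\beta$. \qed

\end{document}
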